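\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\Non}{\mathcal{N}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\icl}[1]{\overline{A}^{\mathrm{#1}}}
\newcommand{\exEnd}{\hfill$\diamondsuit$}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trop}{trop}
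\DeclareMathOperator{\Bend}{Bend}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cl}{cl}

\title{Integral closure and normalization for tropical schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedenberg and Mincheva showed that several notions of integrality for additively idempotent semirings agree under three hypotheses. We remove two of them. The third cannot be dropped in general, but we prove that integrality by monic inequalities always agrees with valuative integrality in the coordinate semiring of a tropical ideal, realizable or not. The main tool is a substitute for the determinant trick. We then prove both conjectures of their paper, on cancellative elements and on normalization of curves. The first holds for all saturated tropical ideals, and the second for irreducible varieties of any dimension.
\end{abstract}

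\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

For rings, integrality can be tested with a monic equation, with a faithful finite module, or with valuations. Tolliver \cite{Tol16} carried these tests over to additively idempotent semirings, and Friedenberg and Mincheva \cite{FM26} refined and compared them. For an extension $A\subseteq R$ one obtains the set $\icl{J}$ of elements satisfying a monic inequality, its downward closure $\icl{D}$, three sets $\icl{Q}\subseteq\icl{aQ}\subseteq\icl{wQ}$ defined by modules, and the intersection $\icl{V}$ of the valuation sub-semirings containing $A$.

The comparison theorem \cite[Theorem 1.4]{FM26} gives $\icl{J}=\icl{D}=\icl{Q}=\icl{V}$ under the following hypotheses.
\begin{enumerate}
\item[(H1)] $R$ is additively generated by cancellative elements.
\item[(H2)] The radical of the trivial congruence on $R$ is cancellative.
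\item[(H3)] For each $s\in R$, the downward closure of $As$ is a finitely generated $A$-module.
\end{enumerate}
The semirings that matter in geometry are the coordinate semirings of tropical schemes \cite{GG16,MR18}, and for these (H3) can fail even in dimension zero (Example~\ref{ex:H3}). For the tropicalization of a classical ideal with no component in the toric boundary, \cite[Theorem 1.5]{FM26} gives $\icl{Q}=\icl{V}$, but it produces no monic inequality. The difficulty is that a downward-closed module with finitely many generators need not be a quotient of a finite free module. So there is no matrix to which a Cayley--Hamilton theorem could be applied.

A second difficulty arises for normalization, that is, integral closure in the total semiring of fractions. To form that semiring one must know the cancellative elements, and their description was left as \cite[Conjecture 8.10]{FM26}. In this paper we resolve both difficulties.

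\subsection{Results}

Throughout, $S$ is a totally ordered semifield and $\Mon$ is a commutative monoid. For $\Mon$ cancellative, a proper ideal $J\subset S[\Mon]$ is \emph{saturated} if $\chi^uh\in J$ implies $h\in J$. Our main result is the following.

\begin{thm}[Theorem~\ref{thm:main}]\label{intro:main}
Let $J\subseteq S[\Mon]$ be any tropical ideal, let $R$ be any nonzero localization of $S[\Mon]/\Bend(J)$, and let $A$ be any sub-semiring of $R$. Then
$$\icl{J}=\icl{D}=\icl{V}.$$
If $J$ is saturated, then $\icl{Q}$, $\icl{aQ}$, and $\icl{wQ}$ are also equal to this set.
\end{thm}

The ideals in \cite[Theorem 1.5]{FM26} are saturated, as observed in the proof of \cite[Proposition 7.3]{FM26}. So Theorem~\ref{intro:main} adds $\icl{J}$ and $\icl{D}$ to the conclusion of that theorem and removes its realizability hypothesis. The monic inequalities come from the next result.

\begin{thm}[Theorem~\ref{thm:det}]\label{intro:det}
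Let $J$ be a tropical ideal and suppose that $xs\leq as$ and $f\leq s$ in $S[\Mon]/\Bend(J)$. Then $x^nf\leq a(a+x)^{n-1}f$ for some $n$ depending only on the numbers of terms of $a$ and $s$.
\end{thm}

Over a ring, the determinant trick would allow $n$ to be the number of terms of $s$. That bound is false for tropical ideals (Example~\ref{ex:degree}). Our proof uses the exchange property of valuated matroids, in the form given by Jun and Tolliver \cite{JT26}, to run a Gr\"obner-style reduction.

For arbitrary semirings we determine which of (H1)--(H3) are needed. The last assertion below answers the first part of \cite[Question 6.23]{FM26} in the negative.

\begin{thm}[Theorem~\ref{thm:general}, Example~\ref{ex:DnotV}]
Every extension $A\subseteq R$ satisfies $\icl{V}\subseteq\icl{Q}$, and {\rm(H3)} alone implies $\icl{J}=\icl{D}=\icl{Q}=\icl{V}$. There is an extension satisfying {\rm(H1)} and {\rm(H2)} with $\icl{D}\neq\icl{V}$.
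\end{thm}

Next we find the cancellative elements. This proves \cite[Conjecture 8.10]{FM26}, which is the case where $J$ is the tropicalization of a principal prime ideal containing no monomial or binomial.

\begin{thm}[Theorem~\ref{thm:canc}]
If $J$ is a saturated tropical ideal, then the cancellative elements of $S[\Mon]/\Bend(J)$ are exactly the images of the nonzero terms.
\end{thm}

Together, these results let us compute normalizations.

\begin{thm}[Theorems~\ref{thm:cone}, \ref{thm:affine}, and \ref{thm:global}]
Let $\Mon$ be a toric monoid and $J$ a saturated tropical ideal. The normalization of $S[\Mon]/\Bend(J)$ is the coordinate semiring of a tropical ideal over an explicit toric monoid $\Mon^\nu\supseteq\Mon$. Moreover, every integral quasi-projective variety over a valued field has a closed embedding in a toric variety for which tropicalization commutes with normalization on each invariant affine chart. For an affine variety, the toric variety can be taken to be affine space.
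\end{thm}

The case of an affine curve with one singular point is \cite[Conjecture 1.6]{FM26}. The global statement answers \cite[Question 8.14]{FM26} for irreducible curves.

\section{Preliminaries}

\textbf{Standing assumption:} Semirings are commutative and satisfy $a+a=a$. In an extension $A\subseteq R$ we assume $0\neq1$.

We order a semiring by $a\leq b\iff a+b=b$. A nonzero element $e$ is \emph{cancellative} if $ey=ez$ implies $y=z$; then $ey\leq ez$ also implies $y\leq z$. A congruence is \emph{cancellative} if every nonzero element of the quotient is. A proper congruence $P$ on $R$ is \emph{prime} if it is cancellative and $R/P$ is totally ordered. In that case $|x|_P$ denotes the image of $x$ in the semifield of fractions of $R/P$. The intersection of the primes containing a congruence $\calc$ is written $\sqrt{\calc}$, and the trivial congruence is written $\Delta_R$. The localization of $R$ at all its cancellative elements is $\Frac(R)$. As usual, $\T=(\R\cup\{-\infty\},\max,+)$ and $\B=\{0,1\}$.

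\begin{thm}[{Jo\'o--Mincheva \cite{JM18}; see \cite[Theorem 2.15]{FM26}}]\label{thm:JM}
A pair $(f,g)$ lies in $\sqrt{\calc}$ if and only if $(sf,sg)\in\calc$ for some $s$ of the form $(f+g)^k+c$ with $k\geq0$ and $c\in R$.
\end{thm}

Let $A\subseteq R$ be an extension. We write $A\langle x\rangle$ for the downward closure of $A[x]$ in $R$, and set
$$L_s:=\{y\in R\,:\,y\leq as\text{ for some }a\in A\}.$$
The $L_s$ are precisely the submodules of $R$ that are finitely generated as downward-closed $A$-modules. Note that $L_s$ is an $A\langle x\rangle$-module if and only if $xs\leq as$ for some $a\in A$.

\begin{defi}[{\cite[Section 3]{FM26}}]
An element $x\in R$ belongs to
\begin{itemize}
\item $\icl{J}$ if $x^n\leq\sum_{i<n}a_ix^i$ for some $n\geq1$ and $a_i\in A$;
\item $\icl{D}$ if $x\leq y$ for some $y\in\icl{J}$;
\item $\icl{Q}$ if some $L_s$ is a \emph{faithful} $A\langle x\rangle$-module, meaning that distinct elements of $A\langle x\rangle$ act differently on it;
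\item $\icl{aQ}$ (resp.\ $\icl{wQ}$) if some $L_s$ is an $A\langle x\rangle$-module with zero annihilator (resp.\ a nonzero $A\langle x\rangle$-module);
\item $\icl{V}$ if $|x|_P\leq1$ for every prime $P$ on $R$ such that $|a|_P\leq1$ for all $a\in A$.
\end{itemize}
\end{defi}

By \cite[Section 3]{FM26} we always have
\begin{equation}\label{eq:chain}
\icl{J}\subseteq\icl{D}\subseteq\icl{Q}\subseteq\icl{aQ}\subseteq\icl{wQ}\qquad\text{and}\qquad\icl{D}\subseteq\icl{V}.
\end{equation}
We quote two more results. The second is a consequence of the Cayley--Hamilton theorem of Friedenberg and Mincheva.

\begin{lemma}[{\cite[Lemma 6.3]{Tol16}, \cite[Lemma 6.6, Corollary 6.7]{FM26}}]\label{lem:contraction}
The congruence on $R$ generated by the pairs $(a+1,1)$ for $a\in A$ consists of the pairs $(y,z)$ with $y\in L_z$ and $z\in L_y$.
\end{lemma}

\begin{prop}[{\cite[Corollary 5.4]{FM26}}]\label{prop:CH}
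If $R$ has a faithful module that is finitely generated as an $A$-module, then $\icl{J}=R$.
\end{prop}

We write elements of $S[\Mon]$ as $f=\sum_uf_u\chi^u$ and put $\supp f=\{u:f_u\neq0\}$. Deleting the $u$ term of $f$ gives $f_{\hat u}$. For an ideal $J$, the \emph{bend congruence} $\Bend(J)$ of \cite{GG16} is generated by the pairs $(h,h_{\hat u})$ with $h\in J$ and $u\in\supp h$. A \emph{term} is an element $c\chi^u$ with $c\in S$, or the image of one in a quotient.

\begin{defi}[\cite{MR18}]
An ideal $J\subseteq S[\Mon]$ is \emph{tropical} if it satisfies the following elimination axiom. Whenever $h,h'\in J$ and $h_u=h'_u\neq0$, there is a $p\in J$ with $p_u=0$ and $p_v\leq h_v+h'_v$ for all $v$, with equality if $h_v\neq h'_v$.
\end{defi}

Let $K$ be a field with a valuation $K\to S$ and let $I\subseteq K[\Mon]$ be an ideal, with $\Mon$ cancellative. The $S$-span $\trop I$ of the coefficientwise valuations of elements of $I$ is a tropical ideal \cite[Section 2]{MR18}; such tropical ideals are called \emph{realizable}. The supports of elements of $\trop I$ are the finite unions of supports of elements of $I$. If $I$ is prime and contains no monomial, then $\trop I$ is saturated.

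\section{Valuative integral closure in arbitrary semirings}

We begin with a description of $\icl{V}$ that needs no hypotheses. Versions with ``$s\neq0$'' in place of ``$s\geq1$'' appear, under assumptions on $R$, in \cite[Section 6]{Tol16} and \cite[Proposition 6.14]{FM26}.

\begin{prop}\label{prop:V}
Let $A\subseteq R$ be an extension of semirings. Then $x\in\icl{V}$ if and only if there are $a\in A$ and $s\in R$ with $s\geq1$ and $xs\leq as$.
\end{prop}
\begin{proof}
If $s\geq1$ then $|s|_P\neq0$ for every prime $P$, so $xs\leq as$ gives $|x|_P\leq|a|_P$. This proves one direction.

For the other, let $\calc$ be the congruence of Lemma~\ref{lem:contraction}. The primes containing $\calc$ are those in the definition of $\icl{V}$, so $x\in\icl{V}$ means that $(1+x,1)\in\sqrt{\calc}$. Theorem~\ref{thm:JM} gives $s=(1+x)^k+c\geq1$ with $(s+xs,s)\in\calc$. By Lemma~\ref{lem:contraction}, $xs\leq as$ for some $a\in A$.
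\end{proof}

\begin{thm}\label{thm:general}
Every extension $A\subseteq R$ satisfies $\icl{J}\subseteq\icl{D}\subseteq\icl{V}\subseteq\icl{Q}$. If {\rm(H3)} holds, these four sets are equal.
\end{thm}
\begin{proof}
Given $x\in\icl{V}$, take $s$ as in Proposition~\ref{prop:V}. Then $L_s$ is an $A\langle x\rangle$-module, and it is faithful because it contains $1$. Together with \eqref{eq:chain}, this proves the inclusions.

Now assume (H3) and let $x\in\icl{Q}$. Then $A\langle x\rangle$ has a faithful module $L_s$ that is finitely generated over $A$. Proposition~\ref{prop:CH}, applied to $A\subseteq A\langle x\rangle$, gives $x\in\icl{J}$.
\end{proof}

The next example shows that (H3) cannot be omitted, even when (H1) and (H2) hold. It also shows that Theorem~\ref{intro:main} can fail for an ideal that is not tropical.

\begin{example}\label{ex:DnotV}
In $\B[x^{\pm1},y^{\pm1},z^{\pm1}]$ let $s=(1+y)(1+z)$, and let $J$ be the ideal generated by the four polynomials $s+xm$ with $m\in\{1,y,z,yz\}$. Let $R$ be the quotient by $\Bend(J)$ and let $A=\B$. Every nonzero element of $R$ is a sum of units, and is therefore nonzero modulo every prime. This gives (H1) and (H2). The bend relations give $xs\leq s$, so $x\in\icl{V}$. We claim that $x\notin\icl{D}$.

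On the support of each generator of $J$, the largest and smallest exponents of $y$ are distinct and each occurs at least twice, and likewise for $z$. This property passes to sums of monomial multiples, hence to every nonzero $h\in J$. It has two consequences.

First, the four homomorphisms to $\T$ that record the maximum of $\pm\deg_y$ or $\pm\deg_z$ factor through $R$. So every element of $\icl{V}$ is the image of an element of $\B[x^{\pm1}]$.

Second, neither side of a bend relation of $J$ is homogeneous in $y$. Identifying all polynomials that are not homogeneous in $y$, and nothing else, defines a congruence, which therefore contains $\Bend(J)$. Hence $\B[x^{\pm1}]$ injects into $R$.

If $x\leq q$ with $q\in\icl{J}$, it follows that $x\leq q$ and $q^n\leq1+q+\dots+q^{n-1}$ hold in $\B[x^{\pm1}]$ for some $n$. The first inequality gives $\deg q\geq1$, which contradicts the second. \exEnd
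\end{example}

\section{The order on a coordinate semiring}

In this section $J\subseteq S[\Mon]$ is a tropical ideal and $R_J:=S[\Mon]/\Bend(J)$. Our first two lemmas are versions of known facts about valuated matroids. See Theorems A and C and Section 3 of \cite{JT26}, where related work of Anderson is also credited, and \cite[Proposition 2.6]{MR20}. We prove them in the generality that we need.

\begin{lemma}\label{lem:order}
Let $f\in S[\Mon]$, $u\in\Mon$, and $c>f_u$. Then $c\chi^u\leq f$ holds in $R_J$ if and only if there is an $h\in J$ with $h_u=c$ and $h_v\leq f_v$ for all $v\neq u$.
\end{lemma}
\begin{proof}
Call such an $h$ a \emph{certificate}. For any $c$, write $c\chi^u\preceq f$ if $c\leq f_u$ or a certificate exists. Write $g\preceq f$ if this holds for every term of $g$. A certificate gives $c\chi^u\leq h=h_{\hat u}\leq f$ in $R_J$. So it remains to show that $g\leq f$ in $R_J$ implies $g\preceq f$.

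The relation $g\preceq f$ is preserved when we decrease $g$ (rescale the certificates) or increase $f$. As $S$ is totally ordered, it is compatible with addition. It is also compatible with multiplication by a term $t=d\chi^w$. Indeed, if $h$ certifies $c\chi^u\preceq f$, then either $dc\leq(tf)_{u+w}$ or $th$ certifies $dc\chi^{u+w}\preceq tf$.

We claim that, for terms $t=c\chi^u$ and $t'=c'\chi^{u'}$,
$$t'\preceq f\ \text{ and }\ t\preceq f+t'\quad\Longrightarrow\quad t\preceq f.$$
We may assume that $c>f_u$ and $c'>f_{u'}$. Let $h'$ certify $t'\preceq f$. If $u=u'$, then either $c\leq c'$ or there is a certificate for $t\preceq f+t'$, and in both cases $t\preceq f$. If $u\neq u'$, let $h$ certify $t\preceq f+t'$. We are done unless $f_{u'}<h_{u'}\leq c'$. In that case put $\lambda=h_{u'}/c'\leq1$ and eliminate $u'$ from $h$ and $\lambda h'$. Since $\lambda h'_u\leq f_u<c$, the result certifies $t\preceq f$. This proves the claim.

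If $t\preceq g\preceq f$, then $t\preceq f+g$, and the claim lets us remove the terms of $g$ one at a time. So $\preceq$ is transitive, and the pairs $(f,g)$ with $f\preceq g\preceq f$ form a congruence. It contains each $(h,h_{\hat u})$ with $h\in J$, so it contains $\Bend(J)$. Thus $g\leq f$ in $R_J$ implies $f+g\preceq f$, and so $g\preceq f$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $g,h\in R_J$ and let $t,t'\in R_J$ be terms.
\begin{enumerate}
\item If $t\leq g+t'$, then $g+t=g+ct'$ for some $c\in S$ with $c\leq1$.
\item If $h\leq g+\lambda h$ for some $\lambda\in S$ with $\lambda<1$, then $h\leq g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $t\leq g$, take $c=0$. Otherwise lift $g$, $t=d\chi^u$, and $t'=d'\chi^{u'}$ to $S[\Mon]$. If $u=u'$, then $d\leq d'$, since a certificate for $t\preceq g+t'$ would be one for $t\preceq g$. Take $c=d/d'$. If $u\neq u'$, there is a certificate $p$ for $t\preceq g+t'$, and it has $g_{u'}<p_{u'}\leq d'$. With $c=p_{u'}/d'$, it certifies both $t\preceq g+ct'$ and $ct'\preceq g+t$.

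(2) If $h$ is a term, this follows from Lemma~\ref{lem:order}, because a certificate for $h\preceq g+\lambda h$ is one for $h\preceq g$. In general, write $h=h'+t$ and induct on the number of terms. From $t\leq(g+\lambda h')+\lambda t$ we get $t\leq g+\lambda h'$. Therefore $h'\leq g+\lambda h'+\lambda t\leq g+\lambda h'$. By induction $h'\leq g$, and then $t\leq g$ as well.
\end{proof}

The following lemma plays the role of choosing a pivot in Gaussian elimination over a valuation ring.

\begin{lemma}\label{lem:pivot}
Let $g,h\in R_J$, let $t_1,\dots,t_p$ be terms, and let $\theta=t_1+\dots+t_p$. Suppose that $h\leq g+\theta$ and $h\not\leq g$. Then there are an index $j$ and $c,\lambda\in S$, with $0<c\leq1$ and $\lambda<1$, such that
$$h\leq g+c\theta\qquad\text{and}\qquad ct_j\leq g+h+c\,(t_1+\dots+t_{j-1}+\lambda\theta).$$
\end{lemma}
\begin{proof}
We start with an observation. If $t\leq g'+t'$ for terms $t,t'$, then there is a least $c\in S$ with $t\leq g'+ct'$, and it satisfies $ct'\leq g'+t$. If $t\leq g'$, it is $0$. Otherwise take $c$ from Lemma~\ref{lem:exchange}(1). If some $c'<c$ had $t\leq g'+c't'$, then $ct'\leq g'+(c'/c)ct'$. Lemma~\ref{lem:exchange}(2) would give $ct'\leq g'$, and hence $t\leq g'$, a contradiction.

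Now suppose that $h$ is a term. Starting from $c_1=\dots=c_p=1$, lower $c_1,\dots,c_p$ in turn, each as far as the inequality $h\leq g+\sum_ic_it_i$ allows. Later steps only decrease the right side, so at the end each $c_j$ is still the least possible given the others. By the observation,
$$c_jt_j\leq g+h+\sum_{i\neq j}c_it_i\quad\text{for all }j.$$
Let $c=\max_ic_i$, which is nonzero because $h\not\leq g$. Let $j$ be the last index with $c_j=c$, and let $\lambda=\max_{i>j}c_i/c$, where an empty maximum is $0$. These have the required properties.

In general, write $h$ as a sum of terms. Apply the previous paragraph to each term $t$ with $t\not\leq g$, and use the term for which $c$ is largest.
\end{proof}

We end the section with saturated ideals. The first part of the next lemma is as in \cite[Lemma 2.1]{MR22}.

\begin{lemma}\label{lem:embed}
Suppose that $J$ is saturated. Let $M$ be the groupification of $\Mon$ and let $\wt J=\{\chi^uh:u\in M,\ h\in J\}$. For every submonoid $\Non\subseteq M$, the ideal $J_{\Non}:=\wt J\cap S[\Non]$ is tropical, and
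$$S[\Non]/\Bend(J_{\Non})\longrightarrow S[M]/\Bend(\wt J)$$
is injective. Moreover $J_{\Mon}=J$, and every nonzero term of $S[\Mon]$ has cancellative image in $R_J$.
\end{lemma}
\begin{proof}
Any two elements of $\wt J$ can be moved into $J$ by a single monomial, so $\wt J$ is a tropical ideal. Elimination introduces no new monomials, so $J_{\Non}$ is tropical too. A certificate for $c\chi^u\preceq f$ is supported in $\{u\}\cup\supp f$, so Lemma~\ref{lem:order} gives injectivity. Saturation says that $J_{\Mon}=J$, and $R_J\neq0$ by Lemma~\ref{lem:order} because $1\notin J$. Finally, nonzero terms are units in $S[M]/\Bend(\wt J)$.
\end{proof}

\section{The determinant trick for tropical ideals}

This section is devoted to the following theorem.

\begin{thm}\label{thm:det}
For all $r,k\geq1$ there is an integer $n_0=n_0(r,k)$ with the following property. Let $J\subseteq S[\Mon]$ be a tropical ideal and let $a,s,x\in R_J$, where $a$ is a sum of $r$ terms and $s$ is a sum of $k$ terms. If $xs\leq as$, then
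$$x^nf\leq a(a+x)^{n-1}f\qquad\text{for all }f\leq s\text{ and all }n\geq n_0.$$
\end{thm}

We first establish the inequality with an error term $c\,a^ns$, and then decrease the scalar $c$ as $n$ grows. Each time the error survives, Lemma~\ref{lem:pivot} yields a relation among the terms of $a^ns$ with a new leading monomial. By Dickson's lemma this can happen only finitely often. Ordering terms first by the size of the coefficient and then by a monomial order is taken from Gr\"obner theory over valued fields \cite{CM19}. Monomial initial ideals also underlie the ascending chain condition for tropical ideals in \cite{MR18}.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $E=\N^r\times\{1,\dots,k\}$, and let $E_d$ be the finite set of $(\alpha,j)\in E$ with $\alpha_1+\dots+\alpha_r=d$. For $\beta\in\N^r$ and $m=(\alpha,j)$, put $\beta+m=(\alpha+\beta,j)$, and say that $m$ \emph{divides} $\beta+m$. Order $E$ lexicographically, so that $m'<m$ implies $\beta+m'<\beta+m$.

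Call a sequence $m_1,m_2,\dots$ \emph{free} if $m_d\in E_d$ for each $d$ and no member divides a later one. By Dickson's lemma there is no infinite free sequence. Each $E_d$ is finite, so by K\H{o}nig's lemma there is an $n_0=n_0(r,k)$ such that no free sequence has length $n_0$.

Write $a=y_1+\dots+y_r$ and $s=e_1+\dots+e_k$ as sums of terms. For $m=(\alpha,j)$ let $\tau(m)$ be the term $y^\alpha e_j$, so that
$$\sum_{m\in E_d}\tau(m)=a^ds.$$
Put $b=a+x$. Then $a\leq b$ and $bs=as$. Fix $f\leq s$. It suffices to find $d$ with $1\leq d\leq n_0$ and $b^df\leq ab^{d-1}f$, since we can then multiply by $b^{n-d}$. Suppose that there is no such $d$.

We will obtain a contradiction by constructing a free sequence $m_1,\dots,m_{n_0}$. Along with it we construct nonzero scalars $1=c_0\geq c_1\geq\cdots$ and scalars $\lambda_d<1$ such that, for each $d\geq1$,
\begin{align}
b^df&\leq ab^{d-1}f+c_d\,a^ds,\label{eq:error}\\
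c_d\,\tau(m_d)&\leq b^df+c_d\Big(\sum_{m\in E_d,\ m<m_d}\tau(m)+\lambda_d\,a^ds\Big).\label{eq:lead}
\end{align}
Suppose that this has been done for all indices less than $d$. Set
$$c=c_{d-1},\qquad g=ab^{d-1}f,\qquad\lambda=\max(0,\lambda_1,\dots,\lambda_{d-1})<1.$$

\emph{Step 1.} We have
\begin{equation}\label{eq:start}
b^df\leq g+c\,a^ds.
\end{equation}
For $d=1$ this follows from $bf\leq bs=as$. For $d>1$, multiply \eqref{eq:error} for the index $d-1$ by $b$ and use $bs=as$.

\emph{Step 2.} Let $U$ be the set of elements of $E_d$ divisible by none of $m_1,\dots,m_{d-1}$, and let $\theta=\sum_{m\in U}c\,\tau(m)$. We claim that $c\,a^ds\leq g+\theta$.

Let $m\in E_d\setminus U$, say $m=\beta+m_i$ with $i<d$. Multiply \eqref{eq:lead} for the index $i$ by $(c/c_i)y^\beta$. We have $c/c_i\leq1$ and $y^\beta\leq a^{d-i}$, and also $a^{d-i}b^if\leq g$ because $i<d$. Therefore
$$c\,\tau(m)\leq g+\sum_{m'\in E_d,\ m'<m}c\,\tau(m')+\lambda c\,a^ds.$$
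For $m\in U$ we have $c\,\tau(m)\leq\theta$. Induction along the finite ordered set $E_d$ now gives $c\,\tau(m)\leq g+\theta+\lambda c\,a^ds$ for every $m\in E_d$. Summing over $m$, we find
$$c\,a^ds\leq g+\theta+\lambda\,(c\,a^ds),$$
and the claim follows from Lemma~\ref{lem:exchange}(2).

\emph{Step 3.} By \eqref{eq:start} and Step 2 we have $b^df\leq g+\theta$, while $b^df\not\leq g$ by assumption. Apply Lemma~\ref{lem:pivot} to $h=b^df$ and the terms $c\,\tau(m)$ for $m\in U$, listed in increasing order of $m$. It yields $m_d\in U$ and scalars $0<c'\leq1$ and $\lambda_d<1$ with
$$b^df\leq g+c'\theta,\qquad c'c\,\tau(m_d)\leq g+b^df+c'\Big(\sum_{m\in U,\ m<m_d}c\,\tau(m)+\lambda_d\theta\Big).$$
Put $c_d=c'c$. Since $\theta\leq c\,a^ds$ and $g\leq b^df$, these inequalities imply \eqref{eq:error} and \eqref{eq:lead}. Since $m_d\in U$, the sequence $m_1,\dots,m_d$ is free. This completes the construction and the proof.
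\end{proof}

\begin{coro}\label{coro:local}
Let $R$ be a localization of $R_J$. If $xs\leq as$ and $f\leq s$ in $R$, then $x^nf\leq a(a+x)^{n-1}f$ for all large $n$.
\end{coro}
\begin{proof}
Say $R=W^{-1}R_J$. Write $x,a,s,f$ as $x_0/w,\ a_0/w,\ s_0/w,\ f_0/w$ with $w\in W$. For some $w'\in W$ we have $x_0(s_0w')\leq a_0(s_0w')$ and $f_0w'\leq s_0w'$ in $R_J$. Apply Theorem~\ref{thm:det} and divide by $w^{n+1}w'$.
\end{proof}

In a ring, if $xL\subseteq\mathfrak aL$ for an ideal $\mathfrak a$ and a module $L$ with $k$ generators, then a determinant gives a relation of degree $k$ on $L$. The corresponding bound $n_0=k$ fails here.

\begin{example}\label{ex:degree}
Bigrade $\B[x,y_1,y_2,e_1,e_2]$ by the degree in $x,y_1,y_2$ and the degree in $e_1,e_2$. Let $Z$ be the set of six monomials of bidegree $(1,1)$. Declare the following sets of monomials to be circuits:
\begin{itemize}
\item the $5$-element subsets of $Z$, of $xZ$, of $y_1Z$, and of $y_2Z$;
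\item the $7$-element sets in bidegree $(2,1)$ that contain none of the above;
\item the single monomials of bidegree $(d,1)$ with $d\geq3$, or $(d,d')$ with $d'\geq2$.
\end{itemize}
Any two of $xZ,y_1Z,y_2Z$ share two elements. So two distinct circuits of bidegree $(2,1)$ either lie in the same one of these sets or have a union of size at least $8$, and the circuit axioms follow. A variable times a circuit is a union of circuits. Hence the polynomials whose supports are unions of circuits form a tropical ideal $J$.

Let $a=y_1+y_2$ and $s=e_1+e_2$. The circuits in $Z$ give $xs\leq as$ in $R_J$. The six monomials of $(a+x)^2e_1$ meet each of $xZ,y_1Z,y_2Z$ in three elements, so they contain no circuit. By Lemma~\ref{lem:order}, $x^2e_1\not\leq a(a+x)e_1$. \exEnd
\end{example}

\begin{question}
How fast does the smallest admissible $n_0(r,k)$ grow?
\end{question}

\section{Integral closure in coordinate semirings}

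We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $J\subseteq S[\Mon]$ be a tropical ideal, let $R$ be a nonzero localization of $R_J$, and let $A\subseteq R$ be a sub-semiring. Then $\icl{J}=\icl{D}=\icl{V}$. If $J$ is saturated, then
$$\icl{J}=\icl{D}=\icl{V}=\icl{Q}=\icl{aQ}=\icl{wQ}.$$
\end{thm}
\begin{proof}
Let $x\in\icl{V}$. By Proposition~\ref{prop:V} there are $a\in A$ and $s\geq1$ with $xs\leq as$. Corollary~\ref{coro:local} with $f=1$ gives
$$x^n\leq a(a+x)^{n-1}=\sum_{i<n}a^{n-i}x^i$$
for some $n$. So $x\in\icl{J}$, and the first assertion follows from \eqref{eq:chain}.

Now suppose that $J$ is saturated and $x\in\icl{wQ}$. Then $xs\leq as$ for some $a\in A$ and some nonzero $s=s_0/w$. Choose a nonzero term $t\leq s_0$. By Lemma~\ref{lem:embed}, $t$ is cancellative in $R_J$, so $f=t/w$ is cancellative in $R$. Applying Corollary~\ref{coro:local} and cancelling $f$ gives $x\in\icl{J}$. Again \eqref{eq:chain} finishes the proof.
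\end{proof}

In particular, for these $R$ the set $\icl{J}$ is a semiring and $A\mapsto\icl{J}$ is a closure operation. Both statements fail for general semirings \cite[Example 3.14, Remark 3.15]{FM26}. The next example shows that Theorem~\ref{thm:main} is not a case of Theorem~\ref{thm:general}.

\begin{example}\label{ex:H3}
Give $\mathbb Q$ the trivial valuation, let $I=(x^2-x-1)\subset\mathbb Q[x]$, and let $J=\trop I\subset\B[x]$. Then $x^n\leq1+x$ in $R_J$ for all $n$. No positive power of the golden ratio is rational, so $I$ contains no monomial or binomial. By Lemma~\ref{lem:order} the $x^n$ are distinct in $R_J$. Finitely generated $\B$-modules are finite, so (H3) fails for $\B\subseteq R_J$. \exEnd
\end{example}

Theorem~\ref{thm:det} also describes the radical of a bend congruence. It shows that, for tropical ideals, the summand $c$ in Theorem~\ref{thm:JM}, which also appears in the Nullstellensatz of \cite{FM26a}, is not needed. Cancellativity of the radical was proved in \cite{FM26a} for realizable ideals, under a geometric hypothesis in place of saturation.

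\begin{coro}
Let $J$ be a tropical ideal and $f,g\in S[\Mon]$. Then $(f,g)\in\sqrt{\Bend(J)}$ if and only if $(f+g)^nf=(f+g)^ng$ in $R_J$ for some $n$. If $J$ is saturated, then $\sqrt{\Bend(J)}$ is cancellative.
\end{coro}
\begin{proof}
We work in $R_J$ and put $b=f+g$. Suppose that $sf=sg$ and $e\leq s$. Then $bs=fs=gs$. Theorem~\ref{thm:det}, with $x=b$ and with $a=f$ or $a=g$, gives
\begin{equation}\label{eq:rad}
b^nfe=b^{n+1}e=b^nge\quad\text{for all large }n.
\end{equation}
If $(f,g)$ is in the radical, Theorem~\ref{thm:JM} lets us take $s=b^k+c$ and $e=b^k$. The converse is the case $c=0$ of that theorem.

Now let $J$ be saturated, and suppose that $(hf,hg)$ is in the radical with $h\neq0$. We may assume $b\neq0$. By the first part, $sf=sg$ for some $s=h^{k+1}b^k$. By Lemma~\ref{lem:embed} there is a cancellative term $e\leq s$. Cancelling it from \eqref{eq:rad} shows that $(f,g)$ is in the radical.
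\end{proof}

\section{Cancellative elements of coordinate semirings}

For toric $\Mon$, the case $J=0$ of the next theorem is \cite[Proposition 8.4]{FM26}. The appendices of that paper treat binomials and trinomials modulo the tropicalized ideal of a non-collinear trinomial in characteristic zero. The first step of our proof is a familiar device for cancellation ideals in rings; see \cite{Gil72}.

\begin{thm}\label{thm:canc}
Let $J\subset S[\Mon]$ be a saturated tropical ideal. An element of $R_J$ is cancellative if and only if it is the image of a nonzero term.
\end{thm}
\begin{proof}
One direction is in Lemma~\ref{lem:embed}. For the other, let $f=t_1+\dots+t_k$ be cancellative, where the $t_i$ are nonzero terms. Any product of $k^2$ of the $t_i$ uses some $t_i$ at least $k$ times. So $f^{k^2}=(t_1^k+\dots+t_k^k)f^{k^2-k}$, and cancelling gives
\begin{equation}\label{eq:frob}
f^k=t_1^k+\dots+t_k^k.
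\end{equation}

For a set $X$ of terms of $R_J$, let $\cl(X)$ be the set of terms bounded above by a finite $S$-linear combination of elements of $X$. This is a finitary closure operator, and we check that it has the exchange property. Let $t\in\cl(X\cup\{t'\})\setminus\cl(X)$, say $t\leq g+Ct'$ with $C\in S$ and $g$ a combination of elements of $X$. Lemma~\ref{lem:exchange}(1) gives $g+t=g+cCt'$. Here $cC\neq0$ because $t\not\leq g$, so $t'\in\cl(X\cup\{t\})$. Thus $\cl$ defines a matroid.

Fix $i$, and let $w_j=t_1^{k-j}t_i^j$ for $0\leq j\leq k$. By \eqref{eq:frob}, these $k+1$ terms lie in a flat of rank at most $k$. So there are $j$ and $C_i\in S$ with
$$w_j\leq C_i(w_0+\dots+w_{j-1}),$$
and $j\geq1$ because $w_0\neq0$. Cancelling $t_1^{k-j}$ gives $t_i^j\leq C_it_1f^{j-1}$, and therefore $t_i^k\leq C_it_1f^{k-1}$.

Let $C=\max_iC_i$. Summing over $i$ and using \eqref{eq:frob}, we get $f^k\leq Ct_1f^{k-1}$, so $f\leq Ct_1$. By Lemma~\ref{lem:exchange}(1) with $g=0$, each $t_i$ is a scalar multiple of $t_1$. Hence so is $f$.
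\end{proof}

\begin{coro}\label{coro:frac}
If $J$ is saturated, then $\Frac(R_J)=S[M]/\Bend(\wt J)$.
\end{coro}
\begin{proof}
By Lemma~\ref{lem:embed}, the right side contains $R_J$. By Theorem~\ref{thm:canc}, the cancellative elements of $R_J$ are units in it. Each of its elements is an element of $R_J$ divided by a monomial.
\end{proof}

\section{Normalization}

In this section $M$ is a lattice, $\sigma$ is a strongly convex rational polyhedral cone in $N_\R=\operatorname{Hom}(M,\R)$, and $\Mon$ is the toric monoid $\{u\in M:\langle w,u\rangle\leq0\text{ for all }w\in\sigma\}$. We fix a saturated tropical ideal $J\subset S[\Mon]$ and put
$$A=S[\Mon]/\Bend(J),\qquad R=\Frac(A)=S[M]/\Bend(\wt J).$$
By Theorem~\ref{thm:main} all six integral closures of $A$ in $R$ agree. We call this semiring the \emph{normalization} $\overline A$, and we set
$$\Mon^\nu:=\{u\in M\,:\,\chi^u\in\overline A\}.$$
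Since $\overline A$ is downward-closed and contains $S$, a Laurent polynomial has image in $\overline A$ if and only if its support lies in $\Mon^\nu$. So Lemma~\ref{lem:embed} gives
\begin{equation}\label{eq:norm}
\overline A\cong S[\Mon^\nu]/\Bend(J_{\Mon^\nu}).
\end{equation}

To compute $\Mon^\nu$, we use the variety of $J$ with the coefficients forgotten. For nonzero $h\in S[M]$, let $\Sigma_h$ be the set of $w\in N_\R$ whose maximum on $\supp h$ is attained at least twice. Let $\Sigma_J$ be the intersection of the $\Sigma_h$ over all nonzero $h\in\wt J$.

\begin{lemma}\label{lem:basis}
There are finitely many $h_1,\dots,h_p\in\wt J$ with $\Sigma_J=\bigcap_i\Sigma_{h_i}$.
\end{lemma}
\begin{proof}
Maclagan and Rinc\'on proved that the variety of a tropical ideal of $\T[x_1,\dots,x_n]$ is the intersection of the varieties of finitely many of its elements \cite[Section 5]{MR18}. Identify $M$ with $\Z^n$. Let $J^0$ be the $\T$-span of the polynomials $h^0=\sum_{u\in\supp h}\chi^u$ for $h\in J_{\N^n}$. On each finite set of monomials, $J^0$ consists of the vectors of the underlying matroid of $J_{\N^n}$, trivially valuated. So $J^0$ is a tropical ideal, and its variety meets $\R^n$ in $\Sigma_J$. Write each of finitely many elements cutting out this variety as a combination of some $h^0$. The $h$ that occur are as required.
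\end{proof}

\begin{thm}\label{thm:cone}
We have
$$\Mon^\nu=\{u\in M\,:\,\langle w,u\rangle\leq0\text{ for all }w\in\sigma\cap\Sigma_J\}.$$
In particular, $\Mon^\nu$ is a toric monoid and $\overline A$ is a finitely generated $S$-algebra.
\end{thm}
\begin{proof}
Let $w\in\sigma\cap\Sigma_J$. The homomorphism $S[M]\to\T$ sending $h$ to the maximum of $w$ on $\supp h$ respects the bend relations of $\wt J$. It therefore defines a prime $P$ on $R$, and $|a|_P\leq1$ for all $a\in A$ because $w\in\sigma$. So $\langle w,u\rangle\leq0$ for every $u\in\Mon^\nu$.

Conversely, let $u\notin\Mon^\nu$. There is a prime $P$ on $R$ with $|\chi^u|_P>1$ and $|a|_P\leq1$ for all $a\in A$. Nonzero scalars are units of $A$, so they have value $1$. The map $\varphi(v)=|\chi^v|_P$ is a homomorphism from $M$ to a totally ordered group. By the bend relations, its maximum on the support of each $h_i$ from Lemma~\ref{lem:basis} is attained at least twice.

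Let $D\subset M$ be a finite set containing $0$, $u$, generators of $\Mon$, and the supports of the $h_i$. By Fourier--Motzkin elimination, a finite system of homogeneous linear equations and strict inequalities over $\Z$ that is solvable in some totally ordered abelian group is solvable in $\R$. So some $w\in N_\R$ induces the same preorder on $D$ as $\varphi$. Then $w\in\sigma\cap\Sigma_J$ and $\langle w,u\rangle>0$, which proves the formula.

By Lemma~\ref{lem:basis}, $\sigma\cap\Sigma_J$ is a finite union of rational polyhedral cones. Its convex hull is a rational polyhedral subcone of $\sigma$, and the last assertion follows from Gordan's lemma and \eqref{eq:norm}.
\end{proof}

We now compare this with classical normalization. Let $K$ be a field with a valuation $K\to S$, let $I\subset K[\Mon]$ be a prime ideal containing no monomial, and let $J=\trop I$. Put $B=K[\Mon]/I$ and $\wt I=IK[M]$, so that $\wt J=\trop\wt I$. Let $\overline B$ be the integral closure of $B$ in its field of fractions, a field which contains $K[M]/\wt I$.

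\begin{prop}\label{prop:classical}
Let $u\in M$. Then $u\in\Mon^\nu$ if and only if the function $\chi^u$ lies in $\overline B$. If $\chi^u\in R$ lies in $A$, then the function $\chi^u$ lies in $B$.
\end{prop}
\begin{proof}
For $n\geq1$ let $D_n=\{v+iu:v\in\Mon,\ 0\leq i<n\}$. The function $\chi^u$ satisfies a monic equation of degree $n$ over $B$ if and only if either $nu\in D_n$ or some $F\in\wt I$ has
$$nu\in\supp F\subseteq D_n\cup\{nu\}.$$
By Lemma~\ref{lem:order}, $\chi^u\in R$ satisfies a monic inequality of degree $n$ over $A$ if and only if the same condition holds with $\wt J$ in place of $\wt I$. Supports of elements of $\wt J$ are the finite unions of supports of elements of $\wt I$, so the two conditions are equivalent. Since $\overline A=\icl{J}$, this gives the first assertion. The second follows from the case $n=1$.
\end{proof}

Thus there is a natural map $K[\Mon^\nu]\to\overline B$, with kernel $I^\nu=\wt I\cap K[\Mon^\nu]$. There is no cancellation in $S[M]$, so $J_{\Mon^\nu}=\trop I^\nu$.

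\begin{defi}
The embedding $\Spec B\subseteq\Spec K[\Mon]$ \emph{detects normalization} if $K[\Mon^\nu]\to\overline B$ is surjective.
\end{defi}

By Proposition~\ref{prop:classical}, this happens exactly when $\overline B$ is generated as a $K$-algebra by Laurent monomials. In that case \eqref{eq:norm} says that tropicalization commutes with normalization:
$$\overline B\cong K[\Mon^\nu]/I^\nu\qquad\text{and}\qquad\overline A\cong S[\Mon^\nu]/\Bend(\trop I^\nu).$$
By a \emph{lift} of $\xi\in R$ we mean the function defined by an $F\in K[M]$ whose tropicalization represents $\xi$.

\begin{thm}\label{thm:affine}
Every integral affine variety $\Spec B$ over $K$ has a closed embedding in affine space that detects normalization. For this embedding, $\overline B$ is generated over $B$ by the lifts of elements of $\overline A\setminus A$, and finitely many Laurent monomials among these lifts suffice.
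\end{thm}
\begin{proof}
By finiteness of normalization, $\overline B=B[p_1/q_1,\dots,p_\ell/q_\ell]$ with $p_i,q_i\in B$ and $p_i/q_i\notin B$. Take as coordinates a finite set of nonzero generators of $B$ that includes all $p_i$ and $q_i$. The resulting ideal is prime and contains no monomial. Each $p_i/q_i$ is a Laurent monomial in the coordinates, so the embedding detects normalization. By Proposition~\ref{prop:classical}, each $p_i/q_i$ is a lift of an element of $\overline A\setminus A$. Finally, any lift of an element of $\overline A$ is supported in $\Mon^\nu$, and so lies in $\overline B$.
\end{proof}

\begin{example}
Let $K$ have characteristic zero and let $\Mon=\N^2$, so that $\sigma$ is the negative quadrant. For a principal ideal $I$, the set $\Sigma_J$ is the union of the outer normal rays of the Newton polygon of a generator.

For the nodal cubic $I=(x^2+x^3-y^2)$, these rays are spanned by $(0,-1)$, $(-1,-1)$, and $(2,3)$. Theorem~\ref{thm:cone} gives $\Mon^\nu=\{(i,j):j\geq0,\ i+j\geq0\}$, so $\overline A=A[y/x]$. This was found in \cite[Example 8.12]{FM26} conditionally on the conjecture about cancellative elements.

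For the cuspidal cubic $I=((x-1)^3-(y-1)^2)$, the rays are spanned by $(-1,0)$, $(0,-1)$, and $(2,3)$. So $\overline A=A$ although $\overline B\neq B$. The choice of embedding in Theorem~\ref{thm:affine} therefore matters. \exEnd
\end{example}

We finish with the global statement.

\begin{thm}\label{thm:global}
Every integral quasi-projective variety $X$ over $K$ has a closed embedding in a toric variety $Y$, meeting the dense torus, such that $X\cap U\subseteq U$ detects normalization for every nonempty torus-invariant affine open $U\subseteq Y$.
\end{thm}
\begin{proof}
Let $X'$ be a projective closure of $X$, with homogeneous coordinate ring $G$. The normalization $\overline G$ is graded, and it is generated over $G$ by finitely many quotients of homogeneous elements of $G$; see \cite[Sections 2.3 and 4.6]{HS06}. Choose a finite set $\Phi\subset G$ of nonzero homogeneous elements of positive degree that contains
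\begin{itemize}
\item a basis $x_0,\dots,x_m$ of $G_1$,
\item a numerator and a denominator for each of these generators of $\overline G$, and
\item a subset $\Phi_0$ whose common zero set in $X'$ is $X'\setminus X$.
\end{itemize}
Let $d$ be the largest degree of an element of $\Phi$. The products of elements of $\Phi$ of total degree $d$ are nonzero and span $G_d$. Taking them as coordinates embeds $X'$ in a projective space so that it meets the dense torus. Let $Y$ be the open toric subvariety on which some coordinate with a factor from $\Phi_0$ is nonzero. Then $X'\cap Y=X$.

A nonempty invariant affine open $U\subseteq Y$ is the nonvanishing locus of a nonempty product $\pi$ of coordinates. The coordinate ring of $X\cap U$ is the degree zero part $G[\pi^{-1}]_0$, and its normalization is $\overline G[\pi^{-1}]_0$. The latter ring is spanned by Laurent monomials of degree zero in the elements of $\Phi$. Each of these is a Laurent monomial in the functions
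$$\frac{g}{x_0^{\deg g}}=\frac{g\,x_0^{d-\deg g}}{x_0^d},\qquad g\in\Phi,$$
which are ratios of coordinates. So the normalization is spanned by characters of the torus, as required.
\end{proof}

\end{document}
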